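\documentclass[11pt,a4paper]{article}

\usepackage[margin=26mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\atanh}{arctanh}
\DeclareMathOperator{\Var}{Var}
\newcommand{\E}{\mathbb E}
\newcommand{\cE}{\mathcal E}

\title{The Courtade--Kumar Inequality for Arbitrary Independent Inputs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $X$ be a string of independent bits with arbitrary biases, and let $Y$ be
its image under a binary symmetric channel with correlation $\rho$. We prove
that every binary $W$ with $W-X-Y$ satisfies
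\[
 \phi^{-1}\bigl(I(W;Y)\bigr)\le\rho^2\,\phi^{-1}\bigl(I(W;X)\bigr),
 \qquad
 \phi(u)=\log2-H\!\left(\frac{1-\sqrt u}2\right).
\]
In particular, the Courtade--Kumar inequality, recently proved for uniform
inputs, holds for every product distribution, and for $0<\rho^2<1$ only an
unbiased coordinate attains it. We then pass to arbitrary alphabets. For
binary-input symmetric channels, $q$-ary symmetric channels, Gaussian channels
with bounded inputs, and locally private mechanisms, one bit computed from any
number of independent inputs carries no more information about the whole
output than the best binary signal carries in one channel use. The proof is
self-contained and needs no computer assistance. It rests on an
entropy-production inequality valid under all product laws.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

Courtade and Kumar~\cite{ck} conjectured that if $X$ is uniform on
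$\{-1,1\}^n$ and $Y$ is its image under a binary symmetric channel (BSC) with
correlation $\rho$, then every Boolean function $f$ satisfies
\begin{equation}
 I(f(X);Y)\le\phi(\rho^2),
 \qquad
 \phi(u)=\log2-H\!\left(\frac{1-\sqrt u}2\right),
 \label{eq:ck}
\end{equation}
where $H$ is binary entropy in nats. The right side is the capacity of the
channel and makes no reference to the input law. This suggests a broader
question: can one bit computed from independent inputs, distributed in any
way, ever carry more information than one channel use? Bias can certainly help
a given function. For example, it can make the AND of two bits balanced.

Anantharam, Gohari, Kamath, and Nair~\cite{agkn} approached \eqref{eq:ck}
through the strong data processing constant $s^*$ of Ahlswede and
G\'acs~\cite{ag}. They conjectured that $I(W;Z)\le\phi(s^*(W;Z))$ for binary
pairs, and Guo~\cite{guo} proved this. The constant $s^*$ tensorizes, and for
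the BSC it is at most $\rho^2$ at every input law. Guo's theorem therefore
gives $I(f(X);g(Y))\le\phi(\rho^2)$ for all Boolean $f,g$ and all independent
inputs, extending the uniform result of Pichler, Piantanida, and
Matz~\cite{ppm}. This argument cannot remove $g$, because the erasure channel
with uniform input has mutual information $s^*\log2>\phi(s^*)$.

For the whole output string, Samorodnitsky~\cite{sam} proved \eqref{eq:ck} at
high noise. The conjecture was settled in 2026 by Chen et al.~\cite{chen}, Ky
and Tran~\cite{kt}, Mahdavifar and Beirami~\cite{mb}, Kramer and
Saglam~\cite{ks}, and OpenAI~\cite{oai}. The last paper proves a sharp
contraction inequality for randomized $f$, and notes that it also follows from
the production bound in~\cite{chen}. All of these theorems assume that $X$ is
uniform. Here we prove both \eqref{eq:ck} and the contraction inequality for
every product law. This in turn gives the exact optimum for several families
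of channels on larger alphabets. The reduction from those alphabets produces
biased bits even when the original inputs are uniform.

We use the differential method of Chen, Gohari, and Nair~\cite{cgn}, which
bounds the rate of information loss by induction on the dimension. The two
rate functions in our induction are those of~\cite{oai}. From~\cite{ks} we take
the ideas of splitting off a weak coordinate and of measuring the gain from
conditioning by Pinsker's inequality. For a biased coordinate this estimate of
the gain is too small, by a factor equal to the variance of the coordinate. The
main new step is an inequality for one coordinate with an explicit reward for
bias. We obtain it by writing entropy as a mixture of Hellinger functionals
and completing a square in each. A second-difference estimate then shows that
the reward covers the loss.

\section{Problem Setting}
\label{sec:setup}

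Binary variables take values in $\{-1,1\}$ and are called signs. Put $L=\log2$.
We have
\[
 \phi(u)=\sum_{k\ge1}c_ku^k,\qquad c_k=\frac1{2k(2k-1)},\qquad
 \phi'(r^2)=\frac{\atanh r}{2r}.
\]
Thus $\phi$ is a convex increasing bijection from $[0,1]$ to $[0,L]$, and
$u/2\le\phi(u)\le Lu$. A sign with mean $a$ has entropy $h(a)=L-\phi(a^2)$. We
write $D(a\Vert b)$ for the KL divergence between signs with means $a$ and $b$.
The BSC with correlation $\rho$ multiplies its input by an independent sign
with mean $\rho$.

\begin{theorem}
\label{thm:main}
Let $X_1,\dots,X_n$ be independent signs with arbitrary laws, and let $Y$ be
obtained by sending them through independent BSCs with correlation $\rho$.
For every sign $W$ with $W-X-Y$,
\begin{equation}
 I(W;Y)\le\phi\bigl(\rho^2\phi^{-1}(I(W;X))\bigr)\le\phi(\rho^2).
 \label{eq:main}
\end{equation}
If $0<\rho^2<1$, then $I(W;Y)=\phi(\rho^2)$ if and only if $W=X_i$ or
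$W=-X_i$ for some unbiased coordinate $X_i$.
\end{theorem}

A \emph{binary-input symmetric channel} $B$ is, up to equivalence, a channel
that draws $\rho\in[0,1]$ from a fixed law, applies the BSC with correlation
$\rho$, and outputs the result together with $\rho$. Set
\[
 F_B(z)=\E\,\phi\bigl(\rho^2\phi^{-1}(z)\bigr),\qquad 0\le z\le L.
\]
The capacity of $B$ is $C(B)=F_B(L)$. Say that a channel $K$ between standard
Borel spaces is \emph{dominated} by $B$ if its restriction to any two inputs can
be obtained by processing the output of $B$.

\begin{theorem}
\label{thm:general}
Let $X_1,\dots,X_n$ be independent with arbitrary laws on standard Borel
spaces. Let $Y$ be obtained by sending them independently through channels
$K_1,\dots,K_n$, each dominated by $B$. For every sign $W$ with $W-X-Y$,
\[
 I(W;Y)\le F_B\bigl(I(W;X)\bigr)\le C(B).
\]
\end{theorem}

The first inequality is sharp at every value of $I(W;X)$ whenever two inputs of
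$K_1$ form a channel equivalent to $B$: take $X_1$ uniform on these two inputs,
and let $W$ be a copy of $X_1$ through a BSC. Hence the maximum of $I(f(X);Y)$
over $n$, product laws, and Boolean $f$ is exactly $C(B)$ in each of the
following cases.
\begin{itemize}
\item The channel is a binary-input symmetric channel $B$.
\item The channel is $q$-ary symmetric, and $B$ is its restriction to two
inputs.
\item The channel adds standard Gaussian noise to an input from a compact
subset of $\mathbb R^d$ of diameter $2a$. Here $B$ is the scalar Gaussian
channel with inputs $\pm a$.
\item The channels range over all $\varepsilon$-locally private mechanisms,
that is, $K(\cdot|x)\le e^\varepsilon K(\cdot|x')$ for all $x,x'$. Here $B$ is
the BSC with $\rho=\tanh(\varepsilon/2)$. The domination is
standard~\cite{kov}: map the two outputs of $B$ to the law
$(e^\varepsilon K(\cdot|x)-K(\cdot|x'))/(e^\varepsilon-1)$ and to the same law
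with $x,x'$ exchanged.
\end{itemize}

\subsection{Why the hypotheses are needed}

Without independence, repeating one uniform bit makes $I(X_1;Y)$ tend to $L$
for every $\rho\ne0$. Without symmetry, capacity is not an upper bound either.
Consider the Z-channel on $\{0,1\}$ that preserves $0$ and changes $1$ to $0$
with probability $1/2$. Its capacity is $\log(5/4)<0.224$. Let the inputs be
independent with $\Pr(X_i=0)=2^{-1/n}$, and let $f$ be their OR. Then
\[
 \lim_{n\to\infty}I(f(X);Y)=L-2^{-1/2}H(2^{-1/2})>0.265.
\]

\section{The proof strategy: entropy production under a product law}
\label{sec:strategy}

In Sections~\ref{sec:strategy}--\ref{sec:small}, $Y$ has a product law with full
support on $\{-1,1\}^n$, and $W$ is a sign with $g(Y)=\E[W\mid Y]\in(-1,1)$.
Write $Y^i$ for $Y$ with coordinate $i$ flipped, and set
\begin{gather*}
 \mu=\E g(Y),\qquad v=1-\mu^2,\qquad e=\E h(g(Y)),\qquad I=I(W;Y)=h(\mu)-e,\\
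 \cE=\frac14\sum_{i=1}^n\E\,D\bigl(g(Y)\Vert g(Y^i)\bigr).
\end{gather*}
We show in Section~\ref{sec:completion} that $\cE$ is the rate at which $I$
decreases when each coordinate flips at rate $1/4$.

For a noisy copy of an unbiased coordinate, $I=\phi(u)$ and $\cE=u\phi'(u)$ for
some $u$. Define the surplus $S$ in this example by
\[
 S(\phi(u))=u\phi'(u)-\phi(u)\quad(0\le u<1),\qquad S(z)=0\quad(z\le0),
\]
and put
\[
 R(v,e)=v\,S\!\left(L-\frac ev\right)\quad(v,e>0),\qquad
 M=\frac9{28},\qquad \chi(\lambda)=\lambda-1-\log\lambda.
\]

\begin{lemma}
\label{lem:scalar}
We have $S(0)=S'(0)=0$. On $[0,L)$, the function $S''$ is nondecreasing and
\[
 \frac23\le S''(z)\le\frac M{(L-z)^2}.
\]
\end{lemma}

These facts appear in~\cite{oai}. Appendix~\ref{app:scalar} gives a short
proof. They imply that $S$ is nonnegative, nondecreasing, and convex, so its
perspective $R$ is nonnegative and jointly convex. Also, $R$ is continuously
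differentiable, and $\partial_v^2R(v,e)\le M/v$ wherever $e\ne Lv$.

\begin{proposition}[Entropy production]
\label{prop:production}
For every $n$, every product law with full support, and every $g$,
\begin{align}
 \cE&\ge I+R(v,e),\label{eq:first}\\
 \cE&\ge I+S(I).\label{eq:second}
\end{align}
Inequality \eqref{eq:first} is strict unless $g$ is constant or depends only on
one unbiased coordinate.
\end{proposition}

Theorem~\ref{thm:main} follows by integrating \eqref{eq:second}. We first prove
\eqref{eq:first}, which implies \eqref{eq:second} when $I$ is large. A second
induction treats the remaining values of $I$.

\section{The contribution of one coordinate}
\label{sec:one}

\subsection{A biased coordinate produces extra entropy}

\begin{lemma}
\label{lem:one}
Let $n=1$, $\E Y=\sigma\in[0,1)$, and $\Delta=(g(1)-g(-1))/2$. Then
\[
 \cE\ge I+R(v,e)+\frac{6\sigma^4}{5+11\sigma}\,\Delta^2.
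\]
\end{lemma}

\begin{proof}
For $0\le t\le1$, write $k=1-t^2$ and $x_t(a)=\sqrt{1-ka^2}\in[t,1]$. Since
$\int_0^1dt/x_t(r)=(\atanh r)/r=2\phi'(r^2)$, integration in $r^2$ gives
\begin{equation}
 \phi(a^2)=\int_0^1\bigl(1-x_t(a)\bigr)\frac{dt}k .
 \label{eq:mixture}
\end{equation}
The function $x_0$ is the Hellinger functional of~\cite{abcjn}. As
$D(a\Vert b)$ is the Bregman divergence of $a\mapsto\phi(a^2)$,
\[
 D(a\Vert b)=\int_0^1\frac{1-kab-x_t(a)x_t(b)}{x_t(b)}\,\frac{dt}k .
\]

Let $p=(1+\sigma)/2$, $q=1-p$, and $x_\pm=x_t(g(\pm1))$. Put
\[
 \bar x=px_++qx_-,\qquad
 \gamma=1-kg(1)g(-1)-x_+x_-=2k\Delta^2+\tfrac12(x_+-x_-)^2.
\]
Expanding the squares gives $x_t(\mu)^2-\bar x^2=2pq\gamma$ and
$\bar x^2=4pq\,x_+x_-+(px_+-qx_-)^2$. Therefore
\begin{equation}
 \cE=\int_0^1\frac{\gamma\bar x}{4x_+x_-}\,\frac{dt}k
 =\int_0^1\frac{x_t(\mu)^2-\bar x^2}{2\bar x}\,\frac{dt}k
 +\int_0^1\frac{\gamma\,(px_+-qx_-)^2}{4\bar xx_+x_-}\,\frac{dt}k .
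 \label{eq:square}
\end{equation}
Call the last two integrals $\cE_1$ and $\cE_2$.

\paragraph{The first integral.}
Choose $r\in[|\mu|,1)$ with $\phi(r^2)=\E\phi(g^2)$. By \eqref{eq:mixture},
\[
 \int_0^1\bigl(\bar x-x_t(r)\bigr)\frac{dt}k=0.
\]
The product $x_+x_-$ is a geometric mean of affine functions of $k$. Hence
$\bar x^2-x_t(r)^2$ is concave in $k$, and it vanishes at $k=0$. So there is
$k_0\in[0,1]$ such that $\bar x-x_t(r)$ is nonnegative for $k<k_0$ and
nonpositive for $k>k_0$.

The function $y\mapsto(x_t(\mu)^2-y^2)/(2y)$ is convex on $y>0$. Its slope at
$y=x_t(r)$ is
\[
 s(k)=-\frac12\left(1+\frac{1-k\mu^2}{1-kr^2}\right),
\]
which is nonincreasing in $k$. Thus $(s(k)-s(k_0))(\bar x-x_t(r))\ge0$.
Integrating the tangent-line bound gives
\[
 \cE_1\ge\int_0^1\frac{r^2-\mu^2}{2x_t(r)}\,dt=(r^2-\mu^2)\phi'(r^2).
\]

Write $r^2=\mu^2+vu$ with $0\le u<1$. The coefficients of
$\phi''(\tau)=\sum_{j\ge0}\frac{j+1}{2(2j+3)}\tau^j$ increase, so
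$(1-\tau)\phi''(\tau)$ is increasing. Hence
$v\phi''(\mu^2+v\tau)\ge\phi''(\tau)$. Since $I=\phi(r^2)-\phi(\mu^2)$,
\[
 \cE_1-I\ge v^2\int_0^u\tau\phi''(\mu^2+v\tau)\,d\tau
 \ge v\int_0^u\tau\phi''(\tau)\,d\tau=vS(\phi(u)).
\]
Convexity gives $\phi(r^2)\le\mu^2L+v\phi(u)$, that is, $L-e/v\le\phi(u)$.
Therefore $\cE_1\ge I+R(v,e)$.

\paragraph{The second integral.}
The function
\[
 \omega(y)=\frac{(py-q)^2}{y(py+q)}=\left(p-\frac qy\right)\frac{py-q}{py+q}
\]
increases for $y\ge q/p$. We have $\gamma\ge2k\Delta^2$, $x_+/x_-\ge t$, and
$x_-\le1$. By the Cauchy--Schwarz inequality,
\begin{align*}
 \cE_2&\ge\frac{\Delta^2}2\int_0^1\frac{\omega(x_+/x_-)}{x_-}\,dt
 \ge\frac{\Delta^2}2\int_{q/p}^1\omega(t)\,dt\\
 &\ge\frac{\Delta^2}2\,
 \frac{\bigl(\int_{q/p}^1(pt-q)\,dt\bigr)^2}{\int_0^1t(pt+q)\,dt}
 =\frac{6\sigma^4\Delta^2}{(1+\sigma)^2(5-\sigma)}.
\end{align*}
Finally,
$(1+\sigma)^2(5-\sigma)=5+11\sigma-\sigma(1-\sigma)(2-\sigma)\le5+11\sigma$.
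\end{proof}

\subsection{Splitting off a coordinate}
\label{sec:split}

Write $Y=(A,V)$, where $A$ is one coordinate. After relabeling $A$, assume that
$\sigma=\E A\ge0$, and put $\nu=1-\sigma^2$. Let $\mu_V,v_V,e_V,\Delta_V$ be the
quantities of Lemma~\ref{lem:one} for the function $g(\cdot,V)$. Let $C$ be the
term of $\cE$ belonging to $A$, and define
\begin{gather*}
 b=\E\Delta_V,\qquad w=\E v_V\le v,\qquad
 U=\E[A\mid W,V],\qquad a=\tfrac12\Var U,\\
 j=I(A;W),\qquad J=I(A;W\mid V),\qquad G=J-j,\qquad \Sigma=C-J.
\end{gather*}

Denote by a subscript $A$ the quantities of the restriction $g(A,\cdot)$. Its
mean is $\mu+b(A-\sigma)$, so
\begin{equation}
 \cE=\E\,\cE_A+j+G+\Sigma,\qquad
 \E I_A=I-j,\qquad \E v_A=v-\nu b^2,\qquad \E e_A=e.
 \label{eq:split}
\end{equation}

The next lemma extends the conditioning estimate of~\cite{ks} to a biased
coordinate.

\begin{lemma}
\label{lem:gain}
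We have $\nu|b|\le w$ and
\[
 G\ge\left(1-\frac wv\right)a\ge\frac{\nu^2b^2}2\left(\frac1w-\frac1v\right).
\]
\end{lemma}

\begin{proof}
Since $W$ is binary, regression on $W$ is affine. Thus
\[
 U=\sigma+\frac{\nu\Delta_V}{v_V}(W-\mu_V),\qquad
 U_0:=\E[A\mid W]=\sigma+\frac{\nu b}v(W-\mu).
\]
From $|U|\le1$ we get $\nu|\Delta_V|\le v_V$, and hence $\nu|b|\le w$. By
Cauchy--Schwarz,
\[
 2a=\nu^2\,\E\frac{\Delta_V^2}{v_V}\ge\frac{\nu^2b^2}w=\frac vw\Var U_0.
\]
Independence of $A$ and $V$ gives $G=I(A;V\mid W)=\E D(U\Vert U_0)$. By
Pinsker's inequality,
$G\ge\frac12\E(U-U_0)^2=a-\frac12\Var U_0\ge(1-w/v)a$.
\end{proof}

\begin{lemma}
\label{lem:surplus}
We have $\Sigma\ge S(J)$ and $\Sigma\ge J-a$.
\end{lemma}

\begin{proof}
Fix $V$. Let $p=(1+\sigma)/2$ and $q=1-p$, and let $P_\pm$ be the law of $W$
given $A=\pm1$ and $V$. Then
\begin{align*}
 2\,\E[U\atanh U\mid V]
 &=\sum_{s=\pm1}\bigl(pP_+(s)-qP_-(s)\bigr)\log\frac{pP_+(s)}{qP_-(s)}\\
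 &=2\sigma\atanh\sigma+pD(P_+\Vert P_-)+qD(P_-\Vert P_+).
\end{align*}
Hence $C=\E[U^2\phi'(U^2)]-\sigma^2\phi'(\sigma^2)$. Also
$J=\E\phi(U^2)-\phi(\sigma^2)$. Jensen's inequality and the superadditivity of
$S$ on $[0,L)$ give
\[
 \Sigma=\E S(\phi(U^2))-S(\phi(\sigma^2))
 \ge S(\phi(\sigma^2)+J)-S(\phi(\sigma^2))\ge S(J).
\]
The numbers $m_k=\E U^{2k}-\sigma^{2k}$ are nonnegative because $\E U=\sigma$.
Therefore
$\Sigma=\sum_{k\ge2}(k-1)c_km_k\ge\sum_{k\ge2}c_km_k=J-a$.
\end{proof}

\section{The bound that depends on the mean}
\label{sec:mean}

For unbiased coordinates, the following lemma is in~\cite{ks}.

\begin{lemma}
\label{lem:choice}
If $n\ge2$, some coordinate satisfies $|b|\le(1+|\sigma|)/2$.
\end{lemma}

\begin{proof}
Relabel the first two coordinates so that $b_1,b_2\ge0$. Their means
$\sigma_1,\sigma_2$ may now have either sign. With
$\bar g=\E[W\mid Y_1,Y_2]\in[-1,1]$,
\[
 b_1+b_2=\frac14\sum_{y_1,y_2=\pm1}\bar g(y_1,y_2)
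 \bigl(y_1+y_2+(\sigma_1+\sigma_2)y_1y_2\bigr)
 \le1+\frac{|\sigma_1+\sigma_2|}2.
\]
So the stated bound cannot fail for both coordinates.
\end{proof}

\begin{proof}[Proof of \eqref{eq:first} and its strictness]
We use induction on $n$. For constant $g$ we have $\cE=I=R(v,e)=0$, because
$h(\mu)\ge Lv$. Coordinates on which $g$ does not depend can be deleted, and
Lemma~\ref{lem:one} treats $n=1$, with strict inequality for a biased
coordinate. So assume that $n\ge2$ and that $g$ depends on every coordinate.

Choose $A$ by Lemma~\ref{lem:choice}. Put $p=(1+\sigma)/2$, $q=1-p$,
$\delta=\nu b^2$, and $\xi=v/w-1\ge0$. Since $\nu|b|\le w$ and $|b|\le p$, we
have $\delta\le pw$.

The induction hypothesis, \eqref{eq:split}, and convexity of $R$ give
$\E\,\cE_A\ge I-j+R(v-\delta,e)$. Averaging Lemma~\ref{lem:one} over $V$ gives
\[
 \Sigma\ge R(w,e)+\frac{6\sigma^4b^2}{5+11\sigma}.
\]
It therefore suffices to prove
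\begin{equation}
 T:=R(v,e)-R(v-\delta,e)-R(w,e)\le G+\frac{6\sigma^4b^2}{5+11\sigma}.
 \label{eq:goal}
\end{equation}

Adding $R(w-\delta,e)\ge0$ turns $T$ into a second difference. The bound
$\partial_v^2R\le M/v$ yields
\begin{align*}
 T&\le\int_0^\delta\!\!\int_w^v\frac M{s-\tau}\,ds\,d\tau
 =M\delta\int_0^1\log\left(1+\frac\xi{1-\tau\delta/w}\right)d\tau\\
 &\le M\delta\log\left(1+\xi\int_0^1\frac{d\tau}{1-p\tau}\right)
 \le M\delta\log\left(1+\frac\xi{\sqrt q}\right).
\end{align*}
Here we used Jensen's inequality, and then Cauchy--Schwarz with
$\int_0^1(1-p\tau)^{-2}d\tau=1/q$. Now apply
$\log(1+y)\le\lambda y+\chi(\lambda)$ with $\lambda=\nu^2$:
\begin{equation}
 T\le\frac{M\nu}{\sqrt q}\,\nu^2b^2\xi+M\nu\chi(\nu^2)\,b^2.
 \label{eq:two-terms}
\end{equation}

The gain $G$ pays for the first term. Indeed, $p^2q\le4/27$ gives
\[
 \frac{M\nu}{\sqrt q}=4Mp\sqrt q\le\frac{8M}{3\sqrt3}<\frac12,
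\]
while Lemma~\ref{lem:gain} gives $G\ge\nu^2b^2\xi/(2v)\ge\nu^2b^2\xi/2$.

The reward for bias pays for the second term. Since
$\chi(\nu^2)=2\sigma^4+\sum_{k\ge3}2\sigma^{2k}/k$ has decreasing coefficients,
\[
 M\nu\chi(\nu^2)\le M\left(2\sigma^4-\frac43\sigma^6\right)
 =\frac3{14}\sigma^4(3-2\sigma^2)\le\frac{6\sigma^4}{5+11\sigma}.
\]
For the last step, $\sigma^3\ge(3\sigma-1)/4$ gives
$(3-2\sigma^2)(5+11\sigma)\le\frac{41}2+\frac{33}2\sigma-10\sigma^2<28$.
This proves \eqref{eq:goal}, and hence \eqref{eq:first}.

It remains to check strictness. If $b=0$, then $j=\delta=0$, and
$\cE\ge I+R(v,e)+C$ with $C>0$. If $b\ne0$ and $\xi>0$, the first term of
\eqref{eq:two-terms} is strictly less than $G$. If $\xi=0$, then $T\le0$ and $V$
is independent of $W$. In that case $G=I(A;V\mid W)>0$, since otherwise $V$
would be independent of $(A,W)$ and $g$ would depend only on $A$.
\end{proof}

\section{The bound that depends only on the information}
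\label{sec:small}

\subsection{The case \texorpdfstring{$I\ge0.328$}{I >= 0.328}}

As in~\cite{oai}, the first bound implies the second when $I$ is large. Put
$\kappa=L-1/2$. Then $h(\mu)-Lv=L\mu^2-\phi(\mu^2)\le\kappa\mu^2$, so
$L-e/v\ge(I-\kappa\mu^2)/v$. The tangent to $S$ at $I$ gives
\[
 R(v,e)\ge S(I)+\mu^2\bigl[(I-\kappa)S'(I)-S(I)\bigr].
\]
The bracket has derivative $(I-\kappa)S''(I)$, so it increases for
$I\ge\kappa$. At
$z_*=\tanh1-\log\cosh1=0.3278\ldots$, formula \eqref{eq:param} gives
$S(z_*)<0.0530$ and $S'(z_*)>0.4067$, while $z_*-\kappa>0.1346$. The bracket is
thus positive at $z_*$. Hence \eqref{eq:first} implies \eqref{eq:second}
whenever $I\ge0.328$.

\subsection{The remaining case: \texorpdfstring{$I<0.328$}{I < 0.328}}

In the notation of Section~\ref{sec:split}, let
\[
 z=I(W;V),\qquad x=1-\frac wv=\frac{\Var\mu_V}v.
\]
Lemma~\ref{lem:gain} bounds $G$ in terms of $x$, so we need to compare $x$ with
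$z$.

\begin{lemma}
\label{lem:variance}
We have $z\le x$ and $z\le Lx+1/72$.
\end{lemma}

The proof is in Appendix~\ref{app:variance}.

\begin{proof}[Proof of \eqref{eq:second}]
We again use induction on $n$. For $n=1$ the claim is the inequality
$\Sigma\ge S(J)$ of Lemma~\ref{lem:surplus}. Let $n\ge2$, and assume, as we may,
that $I<0.328$. Independence gives $\sum_iI(W;Y_i)\le I$, so we can choose $A$
with $j\le I/2$.

We have $I=J+z$ and $I-j=z+G$. By \eqref{eq:split}, the induction hypothesis,
and convexity of $S$,
\[
 \cE-I\ge S(z+G)+G+\Sigma\ge S(z)+\left(1+\frac{2z}3\right)G+\Sigma.
\]
Put $K=M/(L(L-I))<1.28$. Lemma~\ref{lem:scalar} gives
\[
 S(I)-S(z)-S(J)\le\int_0^J\!\!\int_0^z\frac{M\,ds\,d\tau}{(L-s-\tau)^2}
 =M\log\left(1+\frac{Jz}{L(L-I)}\right)\le KJz.
\]
It therefore suffices to prove
\begin{equation}
 \left(1+\frac{2z}3\right)G+\Sigma\ge S(J)+KJz.
 \label{eq:small-goal}
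\end{equation}

If $G\ge KJz$, this follows from $\Sigma\ge S(J)$. Otherwise
$G<KI^2/4<0.105\,I$, and so
\[
 J\le0.605\,I<0.2,\qquad z\ge0.395\,I.
\]
By Lemma~\ref{lem:scalar}, $S(y)/y^2$ is nondecreasing and
$S(0.2)\le M\chi(1-0.2/L)<0.0168$. Hence $S(J)\le0.42J^2$. Also
\begin{equation}
 \left(1+\frac{2z}3\right)(1-0.42J)\ge(1+0.26\,I)(1-0.26\,I)>0.99.
 \label{eq:product}
\end{equation}

We claim that $0.99\,x\ge Kz$. If $I\le0.2$, then $K<0.95$, and $x\ge z$
suffices. If $0.2\le I\le0.328$, Lemma~\ref{lem:variance} gives
$Lx/z\ge1-1/(72z)\ge1-1/(28I)$, so it is enough that
\[
 0.99\left(1-\frac1{28I}\right)\ge\frac M{L-I}.
\]
The left side is concave in $I$ and the right side is convex. At $I=0.2$ they
equal $0.813\ldots$ and $0.651\ldots$, and at $I=0.328$ they equal
$0.882\ldots$ and $0.880\ldots$. This proves the claim.

Let $\theta=Kz/(1-0.42J)\in[0,1]$. The claim and \eqref{eq:product} give
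$(1+2z/3)x\ge\theta$. By Lemmas~\ref{lem:gain} and~\ref{lem:surplus},
\begin{align*}
 \left(1+\frac{2z}3\right)G+\Sigma
 &\ge\theta(a+\Sigma)+(1-\theta)\Sigma\\
 &\ge S(J)+\theta\bigl(J-S(J)\bigr)\ge S(J)+KJz.
\end{align*}
This is \eqref{eq:small-goal}, and Proposition~\ref{prop:production} is proved.
\end{proof}

\section{Completion of the proofs}
\label{sec:completion}

\subsection{The binary symmetric channel}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Replacing $Y$ by $-Y$ allows us to assume $\rho\ge0$. The cases
$\rho\in\{0,1\}$ and constant $W$ are immediate, so we exclude them.

Start from $Y(0)=X$ and flip each coordinate independently at rate $1/4$. Then
$Y(t)$ is the output of the BSC with correlation $e^{-t/2}$. For $t>0$ it has a
product law with full support, and $g_t=\E[W\mid Y(t)]$ takes values in
$(-1,1)$. Let $P_t$ be the law of $(W,Y(t))$. It satisfies
$\partial_tP_t(s,y)=\frac14\sum_i(P_t(s,y^i)-P_t(s,y))$. Hence
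\begin{align*}
 \frac d{dt}H(W\mid Y(t))
 &=-\sum_{s,y}\partial_tP_t(s,y)\log P_t(s\mid y)\\
 &=\frac14\sum_i\sum_{s,y}P_t(s,y)\log\frac{P_t(s\mid y)}{P_t(s\mid y^i)}
 =\cE(t),
\end{align*}
where $\cE(t)$ is computed from $g_t$ and the law of $Y(t)$. This law changes
with $t$, but Proposition~\ref{prop:production} holds for all product laws.

Write $I(W;Y(t))=\phi(u(t))$. By \eqref{eq:second},
$-\phi'(u)u'=\cE(t)\ge u\phi'(u)$. So $e^tu(t)$ is nonincreasing on
$(0,\infty)$, and it is continuous at $0$. Taking $t_0$ with $e^{-t_0}=\rho^2$
proves \eqref{eq:main}.

An unbiased coordinate and its negative attain $\phi(\rho^2)$. Conversely,
suppose that $u(t_0)=\rho^2$. Since $u(0)\le1$, we have $u(t)=e^{-t}$ on
$[0,t_0]$. Thus $I(W;X)=L$, so $\mu=0$ and $R(v,e)=S(I)$. Fix $t\in(0,t_0)$.
Equality holds in \eqref{eq:first} at time $t$, so $g_t$ depends only on one
unbiased coordinate $Y_i(t)$. Then $X_i$ is unbiased as well, and
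\[
 \phi(e^{-t})=I(W;Y_i(t))=\phi\bigl(e^{-t}(\E WX_i)^2\bigr).
\]
Hence $|\E WX_i|=1$.
\end{proof}

\subsection{Other channels and larger alphabets}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
First suppose that the inputs are signs and that every $K_i$ equals $B$.
Rounding $\rho$ up to the set $\{1/m,2/m,\dots,1\}$ gives a channel from which
$B$ can be simulated, and the corresponding bounds converge to $F_B$ as
$m\to\infty$. We may therefore assume that $\rho$ takes values
$0<r_1<\dots<r_m$.

Let $Z_\ell$ be the string $Y(t)$ of the preceding proof at the time when
$e^{-t/2}=r_\ell$. Put $I_0=0$ and
$I_\ell=I(W;Z_\ell)=I(W;Z_1,\dots,Z_\ell)$. Order the signs $Z_{\ell,i}$
lexicographically in $(\ell,i)$. Let $d_{\ell,i}$ be the mutual information
between $W$ and $Z_{\ell,i}$ given all earlier signs. Then
$\sum_id_{\ell,i}=I_\ell-I_{\ell-1}$.

Condition on the correlations $\rho_1,\dots,\rho_n$ drawn by the $n$ channels.
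Reveal $Z_{\ell,i}$ whenever $r_\ell\le\rho_i$; the revealed signs include the
channel outputs. If $Z_{\ell,i}$ is revealed, then so are all earlier signs of
coordinate $i$. Since different coordinates are independent, its entropy given
the earlier revealed signs equals its entropy given all earlier signs. When $W$
is also given, omitting the unrevealed signs can only increase its entropy. So
this sign contributes at most $d_{\ell,i}$ to the chain rule. Averaging over
the correlations and using Theorem~\ref{thm:main},
\[
 I(W;Y)\le\sum_\ell\Pr(\rho\ge r_\ell)(I_\ell-I_{\ell-1})
 =\sum_\ell\Pr(\rho=r_\ell)\,I_\ell\le F_B\bigl(I(W;X)\bigr).
\]
By data processing, the theorem follows whenever each $X_i$ takes at most two
values.

For general inputs we use the two-point decomposition familiar from the
Skorokhod embedding. Let $P$ be the law of $X_1$, and let
$\alpha(x)=\E[W\mid X_1=x]-\E W$. Then
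\[
 P=P|_{\{\alpha=0\}}+\frac1{\E\max\{\alpha(X_1),0\}}
 \iint_{\alpha(x)<0<\alpha(x')}
 \bigl(\alpha(x')\delta_x-\alpha(x)\delta_{x'}\bigr)\,P(dx)P(dx'),
\]
where the second term is omitted if $\alpha=0$ almost surely. This writes $P$
as a mixture of laws on at most two points, under each of which $\alpha$ has
mean zero. Generate the index $Q_1$ of this mixture from $X_1$. Given $Q_1$, the
inputs remain independent and the mean of $W$ is unchanged. Repeat the
construction for $X_2$ conditionally on $Q_1$, and so on.

The resulting $Q=(Q_1,\dots,Q_n)$ is independent of $W$ and satisfies
$Q-X-(W,Y)$. Hence $I(W;Y)\le I(W;Y\mid Q)$ and $I(W;X\mid Q)=I(W;X)$. Given
$Q$, the inputs are independent and take at most two values each, so the case
already proved applies. By Mrs.\ Gerber's lemma~\cite{wz}, the function
$z\mapsto\phi(\rho^2\phi^{-1}(z))$ is concave, and hence so is $F_B$. Jensen's
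inequality gives
\[
 I(W;Y)\le I(W;Y\mid Q)\le F_B\bigl(I(W;X\mid Q)\bigr)=F_B\bigl(I(W;X)\bigr).
 \qedhere
\]
\end{proof}

\section{Conclusion}
\label{sec:conclusion}

The Courtade--Kumar inequality and its contraction form need only independence
of the inputs. For the channels listed in Section~\ref{sec:setup}, the joint
optimization over the dimension, the product law, and the Boolean function is
solved by one equiprobable binary input.

One natural strengthening is not proved here. For independent copies of an
arbitrary binary pair $(X_1,Y_1)$, is
\[
 I(f(X);Y)\le\phi\bigl(s^*(X_1;Y_1)\bigr)
\]
for every Boolean $f$? This would contain Guo's theorem~\cite{guo} as the case
$n=1$. Theorem~\ref{thm:main} gives it for the BSC with $s^*$ replaced by its
maximum $\rho^2$ over input laws. Asymmetric channels leave little room. In the
Z-channel example of Section~\ref{sec:setup}, $s^*$ tends to $1/2$, and the OR
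function reaches $0.265\ldots$ against $\phi(1/2)=0.276\ldots$.

\appendix

\section{Calculations for the surplus}
\label{app:scalar}

\begin{proof}[Proof of Lemma~\ref{lem:scalar}]
Write $z=\phi(r^2)$ with $r=\tanh y$ and $y\ge0$. Then $dz/dy=y/\cosh^2y$ and
\begin{equation}
 z=y\tanh y-\log\cosh y,\qquad
 S(z)=\frac{y\tanh y}2-z,\qquad
 S'(z)=\frac{\sinh2y}{4y}-\frac12.
 \label{eq:param}
\end{equation}
Differentiating again,
\[
 S''(z)=\cosh^2y\,\frac{2y\cosh2y-\sinh2y}{4y^3}
 =\frac{(1+r^2)y-r}{2(1-r^2)^2y^3}.
\]
The middle expression is a power series in $y$ with nonnegative coefficients
and constant term $2/3$. This proves everything except the upper bound.

Following~\cite{oai}, let $\tau$ have density $r/(y(1-r^2\tau^2))$ on $[0,1]$.
Partial fractions give
\[
 \E\frac1{1+\tau}=\frac{r(L-z)}{(1-r^2)y},\qquad
 m:=\E\tau^2=\frac{y-r}{r^2y}.
\]
Hence
\[
 (L-z)^2S''(z)=\frac{1+m}2\left(\E\frac1{1+\tau}\right)^2.
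\]
The convex function $\frac1{1+\tau}-\frac{3L}8(3-\tau^2)$ has integral zero on
$[0,1]$. It is positive at $0$ and negative at $1$, so it changes sign once.
Since the density of $\tau$ is increasing, its expectation is nonpositive.
Therefore
\[
 (L-z)^2S''(z)\le\frac{9L^2}{128}(1+m)(3-m)^2\le\frac{2L^2}3<\frac9{28},
\]
because $(1+m)(3-m)^2\le256/27$ on $[0,1]$.
\end{proof}

\section{Information and explained variance}
\label{app:variance}

\begin{proof}[Proof of Lemma~\ref{lem:variance}]
KL divergence is at most $\chi^2$ divergence, so
$z=\E D(\mu_V\Vert\mu)\le\Var(\mu_V)/v=x$.

For the second bound, relabel $W$ so that $\mu\ge0$. Put
$m=\Pr(W=-1)=(1-\mu)/2$ and $P=\Pr(W=-1\mid V)$. Then $\E P=m$ and
$\Var P=m(1-m)x$. Define
\[
 \Gamma=\frac L{m(1-m)}\ge4L,\qquad
 \lambda=m(\Gamma-4L+2),\qquad
 k(y)=\frac{H(y)}y+\Gamma y.
\]
Substitution gives $1-\lambda=\mu-2L\mu^2/(1+\mu)\ge0$. Since $L>2/3$, we also
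have $1-\lambda\le\mu(3-\mu)/(3+3\mu)\le1/3$.

We claim that $k(y)\ge k(m)-\chi(\lambda)$ on $(0,1)$. We have
$k'(y)=\Gamma+y^{-2}\log(1-y)$. For $0<y\le1/2$,
\[
 \frac L{y(1-y)}\le\frac{-\log(1-y)}{y^2}\le\frac1y+4L-2.
\]
Indeed, both inequalities are equalities at $y=1/2$, and the power series show
that $-(1-y)\log(1-y)/y$ decreases while $-y^{-2}\log(1-y)-1/y$ increases. The
left inequality shows that $k$ is nonincreasing on $(0,m]$. On $[m,1/2]$, the
right inequality gives $k'(y)\ge\lambda/m-1/y$, so
\[
 k(y)-k(m)\ge\lambda\left(\frac ym-1\right)-\log\frac ym\ge-\chi(\lambda).
\]
On $[1/2,1)$, the bound $H(y)\ge4Ly(1-y)$ gives
$k(y)\ge4L+(\Gamma-4L)y\ge k(1/2)$. This proves the claim.

Apply the claim at $y=P$, multiply by $P$, and take expectations:
\[
 z=H(m)-\E H(P)\le\Gamma\Var P+m\chi(\lambda)=Lx+m\chi(\lambda).
\]
For $2/3\le\lambda\le1$ we have
$\chi(\lambda)\le(1-\lambda)^2/(2\lambda)\le\frac34(1-\lambda)^2$. The quantity
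$1-\lambda$ is concave in $\mu$, and its tangent at $\mu=1/2$ gives
\[
 1-\lambda\le\frac{2L}9+\left(1-\frac{10L}9\right)\mu\le0.23\,(\mu+0.67).
\]
By the inequality of arithmetic and geometric means,
\[
 m\chi(\lambda)\le\frac38(0.23)^2(1-\mu)(\mu+0.67)^2
 \le\frac38(0.23)^2\,\frac{4(1.67)^3}{27}<\frac1{72}.\qedhere
\]
\end{proof}

\end{document}
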